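\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{main1}{Main Theorem 1}
\newtheorem*{main2}{Main Theorem 2}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Typical orbits of Volterra operators]{Almost every orbit of a cyclic Volterra operator accumulates on the whole boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cyclic Volterra operators are quadratic maps of a triangle that model three species competing as in rock--paper--scissors. The best known is the Stein--Ulam spiral map. In 1972 Vallander asked whether the non-stationary interior orbits of that map accumulate on the whole boundary. In \cite{BM} this was shown to hold for a residual set of points, but not for all of them. Here we prove that it holds for Lebesgue almost every point, both for the Stein--Ulam map and for every other cyclic Volterra operator. One ingredient is a theorem on invariant sets of area-expanding diffeomorphisms of the plane which assumes no hyperbolicity.
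\end{abstract}

\maketitle

\section{Introduction}

A theorem of R.~Ganikhodzhaev \cite{G} gives a dichotomy for the orbits of a Volterra quadratic stochastic operator: the $\omega$-limit set $\omega(x)$ is either a single point or an infinite set. If $x$ is interior and not fixed, this set lies in the boundary of the simplex. Describing it is the basic problem of the subject; see the survey \cite{GR}.

Infinite limit sets first appear on the triangle
$$\Delta=\{x\in\RR^3:\ x_i\ge0,\ x_1+x_2+x_3=1\}.$$
There the Volterra operators are the maps
\begin{equation}\label{V}
V(x)_i=x_i\,g_i(x),\qquad g_i(x)=1+a_{i-1}x_{i-1}-a_ix_{i+1},
\end{equation}
with $a_i\in[-1,1]$ and indices taken modulo $3$. We call $V$ \emph{cyclic} if all the $a_i$ lie in $(0,1]$.

The case $a_1=a_2=a_3=1$ is the \emph{Stein--Ulam spiral map}, singled out in the computer experiments of Menzel, Stein and Ulam \cite{MSU}. For this map $V^n(x)$ is the law of the winning move in a knockout rock--paper--scissors tournament whose $2^n$ entries are drawn independently from $x$. For that reason it also occurs in the theory of voting trees \cite{FPS,LW}. Zakharevich \cite{Z} proved that its time averages diverge, refuting a conjecture of Ulam. N.~Ganikhodzhaev and Zanin \cite{GZ} extended this to all cyclic operators.

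Apart from one fixed point, the interior orbits of a cyclic operator spiral out to $\partial\Delta$. For a flow this would force $\omega(x)=\partial\Delta$. An orbit of $V$, however, passes the middle of a side in a bounded number of jumps, and it might miss the same arc on every turn. Vallander \cite{V} asked whether $\omega(x)=\partial\Delta$ for the Stein--Ulam map. The strongest result known to us is due to Bara\'nski and Misiurewicz \cite{BM}.

\begin{thmA}
For the Stein--Ulam map, $\omega(x)=\partial\Delta$ for a residual set of points $x$. On the other hand, every closed set $X\subset\partial\Delta$ with $V(X)=X$ that meets the interior of each side is the $\omega$-limit set of an interior point.
\end{thmA}

This does not say what happens to a point chosen at random. We answer that question for all cyclic operators.

\begin{main1}
Let $V$ be given by \eqref{V} with $a_1,a_2,a_3\in(0,1]$. Then $\omega(x)=\partial\Delta$ for Lebesgue almost every $x\in\Delta$.
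\end{main1}

As a consequence, the first part of Theorem A extends to the whole cyclic family, and the typical behavior of every Volterra operator on $\Delta$ is determined.

\begin{cor}
Let $V$ be given by \eqref{V} with $a_i\in[-1,1]$. If the $a_i$ are nonzero and have the same sign, then $\omega(x)=\partial\Delta$ on a residual set of full measure. Otherwise every orbit converges.
\end{cor}

When all $a_i<1$ we know of no invariant cone field that is valid for all parameters. We rely instead on the following general result, in which the only expansion assumed is that of area.

\begin{main2}
Let $F$ be a $C^\infty$ diffeomorphism of $\RR^2$, and let $w:\RR^2\to(0,1]$ have Lipschitz logarithm. Suppose that for some positive constants $c,C_1,C_2,\ldots$, all $z\in\RR^2$ and all $k\geq1$,
\begin{equation}\label{reg}
\|D^k(F-\mathrm{id})(z)\|\le C_kw(z),\qquad \log\det DF(z)\ge c\,w(z),
\end{equation}
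and that $\sum_{t\ge0}w(F^tz)=\infty$ for all $z$. Let $E$ be a measurable set of positive area with $F(E)\subset E$. Then for every $\delta>0$, the $\delta$-neighborhood of $E$ contains paths of arbitrarily large diameter.
\end{main2}

We do not determine the size of the exceptional null set in Main Theorem 1. Our arguments are two-dimensional, and they leave open the corresponding question for more than three species.

\medskip
Section~\ref{prelim} collects some standard facts, introduces coordinates in which $V$ expands area, and estimates the passage of an orbit near a vertex. Section~\ref{invariant} proves Main Theorem 2 and makes no use of Volterra operators. Main Theorem 1 and the Corollary are proved in Section~\ref{final}.

\section{Preliminaries}\label{prelim}

\subsection{Notation and standard facts}
We write $|X|$ for the Lebesgue measure of a subset of the line or the plane. If $I$ is a compact interval, $c_I$ is its midpoint and $3I$ is the concentric interval three times as long. Note that $I'\subset I$ implies $3I'\subset3I$. The \emph{dyadic} subintervals of $I$ are $I$ and the intervals obtained from it by repeated bisection. Endpoints are ignored in partitions.

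An invertible $2\times2$ matrix satisfies
\begin{equation}\label{matrix}
\|A^{-1}\|=\|A\|/|\det A|,\qquad \|A\|^2\ge|\det A|.
\end{equation}
If $\Pi:\RR\to\RR^2$ is a nonzero polynomial of degree at most $r$ and $S=\max_{3I}|\Pi|$, then for all $k\geq 0$
\begin{equation}\label{poly}
|I|^k\max_{3I}|\Pi^{(k)}|\le C_rS,\qquad \int_I\log\frac S{|\Pi|}\le C_r|I|,
\end{equation}
with $C_r$ depending only on $r$. The first bound is Markov's inequality. The second follows by splitting the larger coordinate of $\Pi$ into linear factors. We also use Hadamard's theorem: a smooth map of the plane whose derivative has a uniformly bounded inverse is a diffeomorphism.

\subsection{Volterra operators}
Let $V$ be cyclic. Its interior fixed point $x^*$ has $x_i^*$ proportional to $a_{i+1}$. The classical Lyapunov function $\varphi(x)=\prod x_i^{x_i^*}$ (see \cite{G}) has its only maximum at $x^*$, and
$$\frac{\varphi(Vx)}{\varphi(x)}=\prod g_i(x)^{x_i^*}\le\sum x_i^*g_i(x)=1.$$
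The inequality is strict on $\Delta\setminus\{x^*\}$. By compactness, $\varphi(V^tx)$ decreases to $0$ for each interior $x\ne x^*$, so $\omega(x)\subset\partial\Delta$.

Identify the interior of $\Delta$ with the plane $\{z\in\RR^3:\sum z_i=0\}$ by $z_i-z_j=\log(x_i/x_j)$. Scale the Euclidean metric so that these differences have gradients of length one. \emph{From now on distances, areas and derivatives refer to this plane.} Its area element is a constant multiple of $dx_1dx_2/(x_1x_2x_3)$, so the null sets are unchanged. The functions $\log x_i$, and hence $\log\varphi$, are Lipschitz.

The next lemma shows that $V$ expands area. A similar observation was made for the multiplicative weights algorithm in \cite{CP}.

\begin{lemma}\label{jac}
The map $V$ is a diffeomorphism of the plane, $DV$ and $DV^{-1}$ are bounded, and
\begin{equation}\label{det}
\det DV=1+\sum_i\frac{a_i^2x_ix_{i+1}}{g_ig_{i+1}}.
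\end{equation}
The function $\log\log\det DV$ is Lipschitz. If all $a_i<1$, then $V$ satisfies \eqref{reg} with $w=x_1x_2+x_2x_3+x_3x_1$, and $\log w$ is Lipschitz.
\end{lemma}

\begin{proof}
Write $g_i=1+(Ax)_i$ with $A$ antisymmetric. As a map of $\RR^3$, formula \eqref{V} has derivative $\operatorname{diag}(g)+\operatorname{diag}(x)A$. Its columns sum to $1$, so its determinant is the Jacobian of $V$ with respect to $dx_1dx_2$. Expansion in principal minors gives
$$g_1g_2g_3+\sum_ia_i^2x_ix_{i+1}g_{i+2}.$$
Changing the area element divides this by $g_1g_2g_3$, which yields \eqref{det}.

On $\Delta$ we have
\begin{equation}\label{g}
g_i=x_i+(1+a_{i-1})x_{i-1}+(1-a_i)x_{i+1}.
\end{equation}
Positive functions with Lipschitz logarithm are closed under sums, products and quotients. So $\log g_i$, $\log w$ and $\log(\det DV-1)$ are Lipschitz, and therefore so is $\log\log\det DV$. In particular $DV$ is bounded. By \eqref{matrix} its inverse is bounded too, and Hadamard's theorem applies.

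If all $a_i<1$, then $\log g_i$ is smooth on the closed triangle. Since $\partial x_i/\partial z_j=x_i(\delta_{ij}-x_j)$, a derivative in $z$ of a function smooth on $\Delta$ is again smooth on $\Delta$ and is $O(w)$. Together with \eqref{det}, this gives \eqref{reg}.
\end{proof}

Here is an outline of the proof of Main Theorem 1. If it fails, there is a forward invariant set $E$ of positive area that avoids a strip around a ray in the plane. The times at which an orbit jumps over the ray are then locally constant near $E$. We show that $V$ stretches small sets, filled mostly by $E$, until these times can no longer be constant on them. Finding typical limit sets by carrying a definite gap back to a density point is the method used for the exponential map by Lyubich \cite{Lyu} and Rees \cite{R}. Our map is not conformal, and most of the work goes into replacing the distortion theorems available there.

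\subsection{The behavior of $V$ near the boundary}
Fix $\theta\in\RR$. In the rest of this section and in Section~\ref{final}, the constants $c,C>0$ and those implied by $O(\cdot)$ and $\asymp$ depend only on $V$ and $\theta$, unless we say otherwise.

Near the vertex $e_i$ of $\Delta$ we use the linear coordinates
$$p=p^{(i)}=\log(x_i/x_{i+1}),\qquad q=q^{(i)}=\log(x_i/x_{i-1}).$$
They satisfy $q^{(i+1)}=-p^{(i)}$ and $p^{(i+1)}=q^{(i)}-p^{(i)}$. By \eqref{g}, $V$ sends $(p,q)$ to
\begin{equation}\label{pq}
\begin{split}
p'&=p+\log\frac{1+(1+a_{i-1})e^{-q}+(1-a_i)e^{-p}}{1+a_i+(1-a_{i+1})e^{-q}+e^{-p}},\\
q'&=q+\log\frac{1+(1+a_{i-1})e^{-q}+(1-a_i)e^{-p}}{1-a_{i-1}+e^{-q}+(1+a_{i+1})e^{-p}}.
\end{split}
\end{equation}
We call $e_i$ \emph{degenerate} if $a_{i-1}=1$. Put $\beta_i=\log(1+a_i)$ and, when $e_i$ is not degenerate, $\alpha_i=-\log(1-a_{i-1})$.

Define the sectors
$$S_i=\{p>-\theta,\ q\ge\theta\},\qquad S_i^*=\{p>-M,\ q>-M\}.$$
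Here $M>|\theta|+2$ is chosen so that
\begin{equation}\label{M}
p>2-M\ \text{ and }\ q>2-M\quad\text{on }S_i\cup V(S_i)\cup V^2(S_i).
\end{equation}
This is possible because $x_i$ is bounded below on $S_i$ and $V(x)_i\ge x_i^2$. Outside a bounded set, the inequality $q^{(j)}\ge\theta$ holds for some but not all $j$. Hence each point there lies in exactly one $S_i$.

Let $\Omega=\{0<\varphi<\varphi_0\}$, where $\varphi_0$ is small and will be decreased finitely many times. This set is forward invariant, and on $\Omega\cap S_i^*$ the number $\max(p,q)$ is as large as we wish.

Setting $e^{-q}=0$ or $e^{-p}=0$ in \eqref{pq} and using compactness, we find $T>M$ and $\gamma>0$ such that on $S_i^*$
\begin{equation}\label{drift}
q\ge T\ \Rightarrow\ p'\le p-\gamma,\qquad p\ge T\ \Rightarrow\ q'\ge q+\gamma.
\end{equation}

\begin{lemma}\label{passage}
Let $y\in\Omega$, and suppose that $V^ty\in S_i^*$ for $0\le t<n$. Write $V^ty=(p_t,q_t)$. Then for $0\le s\le t\le n$:
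\begin{enumerate}
\item $q_t\ge\min(q_0,T)$ and $q_t\ge q_s+\gamma(t-s)-C$;
\item $\sum_{j<n}(e^{-p_j}+e^{-q_j})\le C$ and $p_t=p_0-\beta_it+O(1)$;
\item if $e_i$ is not degenerate, then $q_t=q_0+\alpha_it+O(1)$ and $\|DV^t(y)\|\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $S_i^*$ we have $q'\ge q-C_0$ for some constant $C_0$. We may assume that $\max(p,q)\ge T+C_0$ on $\Omega\cap S_i^*$. Then at each step, either $p\ge T$ and $q$ grows by at least $\gamma$, or $p<T$ and $q'\ge T$. So $q_t\ge\min(q_0,T)$, and $q_t\ge T$ after a bounded number of steps.

From then on $p_t$ drops by at least $\gamma$ at each step, while staying above $-M$ for $t<n$. Thus $\sum e^{-p_t}\le C$, and $p_t<T$ for only boundedly many $t$. This gives (1) and the bound on $\sum e^{-q_t}$.

By \eqref{pq}, the function $p'-p+\beta_i$ and its gradient are $O(e^{-p}+e^{-q})$. At a non-degenerate vertex the same holds for $q'-q-\alpha_i$. The remaining claims follow.
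\end{proof}

By the lemma, an orbit in $\Omega$ must leave $S_i$, and it can leave $S_i$ or $S_i^*$ only through a decrease of $p$. When it leaves $S_i$, the coordinate $p$ is bounded and $q$ is large, so it arrives in $S_{i+1}$. Thus it visits the sectors in cyclic order forever.

The first point after a change of sector is called an \emph{entry point}. In the coordinates of the new sector it has $\theta\le q<M-2$, and its coordinate $p$ is called its \emph{depth}. The orbit segment from one entry point to the next is a \emph{sojourn}. A sojourn in $S_i$ of depth $P$ lasts $P/\beta_i+O(1)$ steps. If $e_i$ is not degenerate, the next depth is $\alpha_iP/\beta_i+O(1)$.

\subsection{Calculations at a degenerate vertex}

\begin{lemma}\label{degenerate}
In the setting of Lemma~\ref{passage}, suppose that $e_i$ is degenerate and $q_0\le M$. Put $P=p_0$. Then for $t\le n$ the gradients with respect to $y$ satisfy
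$$|\nabla p_t|\le C,\qquad|\nabla q_t|\le CP.$$
If moreover $p_n\le M$, then $\det DV^n(y)\ge cP$ and $q_n\asymp P^2$.
\end{lemma}

\begin{proof}
The number $P$ is large, and $n\le CP$. By \eqref{pq},
\begin{equation}\label{min}
q_{t+1}=q_t+\min(p_t,q_t)+O(1).
\end{equation}
Let $\tau$ be the first time with $q_\tau>p_\tau$, or $\tau=n$ if there is no such time before $n$. By Lemma~\ref{passage}(1), $q_t$ exceeds any given constant after boundedly many steps. So \eqref{min} gives
$$c2^t-C\le q_t\le C2^t\qquad(t\le\tau).$$
Hence $2^\tau\le CP$, and $p_t=P-O(\log P)$ for $t\le\tau$. By \eqref{min} at $t=\tau$ and Lemma~\ref{passage}(1),
$$q_t\ge2P-O(\log P)\qquad(\tau<t\le n).$$

Put $\nu_t=(1+(1+a_{i+1})e^{q_t-p_t})^{-1}$. Then $\nu_t\le e^{-P/2}$ for $t>\tau$. Differentiating \eqref{pq} along a unit vector at $y$ gives
\begin{align*}
dp_{t+1}&=dp_t+O(e^{-p_t}|dp_t|+e^{-q_t}|dq_t|),\\
dq_{t+1}&=(1+\nu_t)dq_t+(1-\nu_t)dp_t+O(e^{-p_t}|dp_t|+e^{-q_t}|dq_t|).
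\end{align*}
Let $b_0=1$ and $b_{t+1}=(1+\nu_t)b_t+1$. Then $b_t\le2^{t+1}$ and $b_t\le CP$ for all $t\le n$. The lower bounds on $q_t$ therefore give $\sum_{t<n} b_te^{-q_t}\le C$. The quantity $\max(|dp_t|,|dq_t|/b_t)$ grows in one step by a factor of at most $1+Ce^{-p_t}+Cb_te^{-q_t}$, so it stays bounded. This proves the gradient bounds.

If $p_n\le M$, then $n=P/\beta_i+O(1)$, so that $\tau<n$ and $2^\tau\asymp P$. Summing \eqref{min} gives $q_n=P^2/(2\beta_i)+O(P\log P)$. For $t\le\tau-2$ we have $2q_t\le q_{t+1}+C\le P+C$, and so $1-\nu_t\le e^{-P/3}$. Keeping only the term of index $i-1$ in the sum in \eqref{det},
$$\det DV(V^ty)\ge\frac{1+\nu_t}{1+2e^{-q_t}+e^{-p_t}}.$$
By Lemma~\ref{passage}(2), the product of these numbers is at least $c2^\tau\geq cP$.
\end{proof}

Thus a degenerate sojourn squares the depth and any other sojourn preserves it, in both cases up to a bounded factor. If some vertex is degenerate and $\varphi_0$ is small, the depths $P,P'$ of consecutive entries into the same sector satisfy
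\begin{equation}\label{growth}
2\le P,\qquad P^{3/2}\le P'\le P^9.
\end{equation}

\section{Invariant sets of positive area}\label{invariant}

Let $F$, $w$ and $E$ be as in Main Theorem 2. Arguing by contradiction, we fix $\delta>0$ and $R\ge4$ such that no path in the $\delta$-neighborhood of $E$ has diameter greater than $R$.

We will cut a segment into pieces whose images stay short and nearly straight. Expansion forces the pieces to shrink at a definite exponential rate. On the other hand, an area count will show that very little cutting is needed as long as the image of a piece has diameter at most $R$.

We choose, in this order, an integer $r\ge2$, a number $L\ge5$, a number $\eps\in(0,1]$ and an integer $N$. In this section $C_r$ denotes constants depending only on $r$. Constants $C_L$ may depend on $F,w,R,r,L,\eps$, but not on $N$ or on the curve considered.

\subsection{Blocks and admissible curves}
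Let $\sigma:3I\to\RR^2$ be a smooth curve and put $z=\sigma(c_I)$. Set $t_0=0$, and let $t_{j+1}$ be the least integer with
$$\sum_{t_j\le t<t_{j+1}}w(F^tz)\ge L.$$
This sum is at most $2L$. We call $[t_j,t_{j+1})$ the $j$-th \emph{block} and write
$$G_j=F^{t_{j+1}-t_j},\qquad\sigma_j=F^{t_j}\circ\sigma.$$

Consider an orbit that stays within $R+2$ of the orbit of $z$ during a block. The values of $w$ along the two orbits agree up to a factor depending only on $w$ and $R$. By \eqref{reg} and \eqref{matrix}, there are $\Lambda\ge1$ and $J\in(0,1]$, independent of $r$ and $L$, such that along this orbit
\begin{equation}\label{block}
\|DG_j\|,\ \|(DG_j)^{-1}\|\le B:=e^{\Lambda L},\qquad\det DG_j\ge e^{JL}.
\end{equation}
The norm bounds also hold for any part of the block. The derivatives of $G_j$ of order at most $r$ are bounded in terms of $r$ and $L$. Indeed, one step multiplies the $k$-th derivative by $\mathrm{Id}+O(w)$ and adds $O(w)$ times a polynomial in the lower derivatives, so this follows by induction on $k$.

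We say that $\sigma$ is \emph{confined} if $\diam F^t\sigma(3I)\le R$ for $0\le t\le t_N$. In that case, by continuity, the bounds above hold for $G_j$ on the $1/B$-neighborhood of $\sigma_j(3I)$ for each $j<N$. Likewise, on the $1/B$-neighborhood of $\sigma_{j+1}(3I)$, the map $G_j^{-1}$ has first derivative at most $B$ and second derivative at most $C_L$.

\begin{defn}
A curve $\sigma$ is \emph{straight} on $I$ if $\sigma'(c_I)\ne0$ and
$$|I|^{k-1}\max_{3I}|\sigma^{(k)}|\le\tfrac1{10}|\sigma'(c_I)|\qquad(2\le k\le r).$$
Its \emph{size} on $I$ is $|I||\sigma'(c_I)|$. It is \emph{admissible} on $I$ if it is straight and has size at most $\eps$.
\end{defn}

These notions are invariant under affine changes of parameter. A straight curve satisfies
\begin{equation}\label{straight}
|\sigma'(u)-\sigma'(c_I)|\le0.15\,|\sigma'(c_I)|\qquad(u\in3I).
\end{equation}

The definition and the next lemma adapt Burguet's bounded distortion form \cite{Bur} of Yomdin's reparametrization method \cite{Y}. The steps with $s_{j+1}\ge\eps/3$ below correspond to Burguet's geometric times.

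\begin{lemma}\label{subdivide}
If $\eps$ is small enough in terms of $r$ and $L$, the following holds. Let $\sigma$ be confined, let $j<N$, and let $\sigma_j$ be admissible, with size $s_j$, on a dyadic interval $I_j\subset I$. Then the maximal dyadic subintervals of $I_j$ on which $\sigma_{j+1}$ is admissible partition $I_j$. Let $I_{j+1}(u)$ be the one containing $u$, let $s_{j+1}(u)$ be the size of $\sigma_{j+1}$ on it, and put $d_j(u)=\log(|I_j|/|I_{j+1}(u)|)$. Then
\begin{equation}\label{steps}
d_j\le3\Lambda L,\qquad|\log s_{j+1}-\log s_j|\le5\Lambda L,
\end{equation}
and
\begin{equation}\label{cost}
\int_{\{s_{j+1}<\eps/3\}}d_j\,du\le\Big(\frac{2\Lambda L}{r-1}+C_r\Big)|I_j|.
\end{equation}
\end{lemma}

\begin{proof}
Normalize $|I_j|=1$, and write $s=s_j$ and $\psi=G_j\circ\sigma_j$. The difference $\psi^{(k)}-DG_j\,\sigma_j^{(k)}$ is at most $s^2$ times a constant depending on $r$ and $L$. So for small $\eps$ we have, on $3I_j$,
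$$|\psi^{(k)}|\le2Bs\quad(1\le k\le r),\qquad|\psi'|\ge\frac s{2B}.$$
Hence $\psi$ is admissible on every subinterval of length at most $1/(40B^2)$. This gives the partition and the bound $d_j\le\log(80B^2)$, and \eqref{steps} follows.

Let $\ell$ be the largest dyadic length with $(2\ell)^{r-1}\le1/(8B^2)$. Fix a dyadic interval $I^*$ of length $\ell$, and let $\Pi$ be the Taylor polynomial of $\psi'$ of degree $r-2$ at its midpoint. On $3I^*$,
$$\ell^k|(\psi'-\Pi)^{(k)}|\le\frac s{4B}\le\frac{|\psi'|}2\qquad(0\le k\le r-1).$$
Put $S=\max_{3I^*}|\Pi|$. Then $S\ge s/(4B)$, and with \eqref{poly} we obtain on $3I^*$
$$|\psi'|\ge\tfrac23|\Pi|,\qquad\ell^{k-1}|\psi^{(k)}|\le C_rS\quad(1\le k\le r).$$
Consequently there is $c_r\in(0,1)$, depending only on $r$, such that $\psi$ is straight on every subinterval of $I^*$ that contains $u$ and has length at most
$$e^{-f(u)}:=c_r\ell\,|\Pi(u)|/S.$$
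By \eqref{poly} and the choice of $\ell$, the mean of $f$ over $I^*$ is at most $2\Lambda L/(r-1)+C_r$.

Suppose that $d_j(u)>f(u)+\log2$. Then $\psi$ is straight on the dyadic parent of $I_{j+1}(u)$. By maximality its size there exceeds $\eps$, and \eqref{straight} gives $s_{j+1}(u)>\eps/3$. So $d_j\le f+\log2$ wherever $s_{j+1}<\eps/3$, which proves \eqref{cost}.
\end{proof}

\subsection{The area count}
In this subsection $\sigma$ is confined and admissible on $I$. Repeated use of Lemma~\ref{subdivide} defines intervals $I=I_0\supset I_1(u)\supset\dots\supset I_N(u)$ and functions $d_j,s_j$ on $I$. We write $\EE$ for the mean over $u\in I$.

\begin{lemma}\label{tubes}
Let $0\le j_0<j_0+m\le N$ and $h\ge0$. Let $Z$ be the set where $s_j\ge\eps e^{-h}$ for all $j_0\le j\le j_0+m$, and let $D=d_{j_0}+\dots+d_{j_0+m-1}$. Then
$$\EE(D1_Z)\le\frac{3\Lambda}J\big(2h+m\log(160\Lambda L)+C_L\big).$$
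\end{lemma}

\begin{proof}
It is enough to bound the mean over each interval $I_{j_0}$, so we renumber and take $j_0=0$. Call $I_0\supset\dots\supset I_m$ a \emph{chain} if it comes from a point of $Z$. We attach a tube to each chain, and show that the tubes overlap very little.

For a given chain let $v_j=s_j/|I_j|$ be the speed of $\sigma_j$ at the midpoint of $I_j$. Put $\kappa=\kappa_0e^{-h}/m$, where $\kappa_0>0$ is small in terms of $r,L,\eps$. Define $\rho_0,\ldots,\rho_m$ by
\begin{equation}\label{rho}
\rho_j=4e^{-JL}\frac{v_{j+1}}{v_j}\rho_{j+1},\qquad\max_j\rho_j=\kappa.
\end{equation}
Since $v_{j+1}/v_j\ge1/(2B)$, we have $\rho_{j+1}\le C_L\rho_j$. The \emph{tube} of the chain is the $\rho_m$-neighborhood of $\sigma_m(I_m)$. By \eqref{straight}, its area is at least $\rho_ms_m$.

For a point $y$ put $y_m=y$ and $y_j=G_j^{-1}y_{j+1}$. These points do not depend on the chain.

\smallskip
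\emph{Claim 1. If $y$ lies in the tube, there are $u_j\in3I_j$ with $|y_j-\sigma_j(u_j)|\le\rho_j$ for $0\le j\le m$.}

Choose a suitable $u_m\in I_m$, and suppose that $u=u_{j+1}$ has been found. Let $\xi=y_{j+1}-\sigma_{j+1}(u)$, let $A=DG_j(\sigma_j(u))$, and let $\mathbf e$ be the unit tangent to $\sigma_j$ at $u$. Then
$$|y_j-\sigma_j(u)-A^{-1}\xi|\le C_L\rho_{j+1}^2.$$
Write $A^{-1}\xi=a\mathbf e+b\mathbf e^\perp$. We have $|a|\le B\rho_{j+1}$. By \eqref{block} and \eqref{straight},
$$|b|=\frac{|A\mathbf e\wedge\xi|}{\det A}\le2\frac{v_{j+1}}{v_j}e^{-JL}\rho_{j+1}=\frac{\rho_j}2.$$

We absorb the tangential part by sliding along the curve. Set $u_j=u+a/|\sigma_j'(u)|$. For small $\kappa_0$,
$$|u_j-u_{j+1}|\le2B\kappa|I_j|/s_j\le|I_j|/(4m).$$
Summing over the steps made so far gives $|u_j-u_m|\le|I_j|/4$, so $u_j\in3I_j$. The bound on $\sigma_j''$ gives
$$|\sigma_j(u_j)-\sigma_j(u)-a\mathbf e|\le a^2/s_j.$$
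Since $\rho_{j+1}/s_j\le\kappa_0/\eps$, the two quadratic errors total at most $C_L\kappa_0\rho_{j+1}$. For small $\kappa_0$ this is at most $\rho_j/2$, and the claim follows.

\smallskip
\emph{Claim 2. No point lies in more than $(20\Lambda L)^m$ tubes.}

Fix $y$ and $I_j$. We count the possible $I_{j+1}$ in chains whose tubes contain $y$. By Claim 1, $3I_{j+1}$ meets the set
$$\{u\in3I_j:\ |\sigma_j(u)-y_j|\le B\kappa\},$$
which depends only on $y$ and $I_j$. By \eqref{straight}, this set has diameter at most $3B\kappa_0|I_j|/\eps$. For small $\kappa_0$ that is less than $e^{-3\Lambda L}|I_j|\le|I_{j+1}|$. So there are at most four choices of $I_{j+1}$ of each length. By \eqref{steps} there are at most $5\Lambda L$ possible lengths. This proves the claim.

\smallskip
Because $\sigma$ is confined, all the tubes lie in one disk of radius $R+1$. Hence
\begin{equation}\label{area}
\sum_{\text{chains}}\rho_ms_m\le\pi(R+1)^2(20\Lambda L)^m.
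\end{equation}
For a given chain choose $j$ with $\rho_j=\kappa$. By \eqref{rho},
$$\rho_ms_m=\kappa\,4^{j-m}e^{JL(m-j)}\,s_j\,e^{d_0+\dots+d_{j-1}}\frac{|I_m|}{|I_0|}.$$
Put $\lambda=J/(3\Lambda)<1$. By \eqref{steps}, $JL(m-j)\ge\lambda(d_j+\dots+d_{m-1})$, so
$$\rho_ms_m\ge\kappa\,4^{-m}\eps e^{-h}e^{\lambda D}|I_m|/|I_0|.$$
Substituting in \eqref{area} and using $m\le2^m$, we get
$$\EE(e^{\lambda D}1_Z)\le C_Le^{2h}(160\Lambda L)^m.$$
By Jensen's inequality, $\lambda\EE(D1_Z)\le\log(1+\EE(e^{\lambda D}1_Z))$. The lemma follows.
\end{proof}

Lemma~\ref{tubes} is useful only over periods in which the size does not become too small. A pigeonhole argument finds a time scale at which such periods account for nearly all the cutting not covered by \eqref{cost}.

\begin{prop}\label{entropy}
The numbers $r,L,\eps,N$ can be chosen so that every confined curve that is admissible on $I$ satisfies
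$$\EE\log\frac{|I|}{|I_N|}\le\frac{JLN}{10}.$$
\end{prop}

\begin{proof}
Let $K$ be a large integer and $N=K^{K^2}$. For $0\le k\le K^2$, divide $\{0,\ldots,N-1\}$ into \emph{windows of level $k$}, each consisting of $K^k$ consecutive indices. For a given $u$, call a window \emph{occupied} if it contains some $j$ with $s_{j+1}(u)\ge\eps/3$. Call a window of level $k+1$ \emph{full} if all its $K$ subwindows of level $k$ are occupied.

Let $\pi_k$ be the mean proportion of windows of level $k$ that are occupied. Let $\pi_k'$ be the mean proportion of windows of level $k+1$ that are occupied but not full. Then $\pi_{k+1}-\pi_k\ge\pi_k'/K$. Since $0\le\pi_k\le1$, there is $k<K^2$ with $\pi_k'\le1/K$.

We split $N^{-1}\EE\sum d_j$ according to the type of the window of level $k+1$ that contains $j$. Unoccupied windows are controlled by \eqref{cost}. Occupied windows that are not full contribute at most $3\Lambda L/K$. In a full window, \eqref{steps} shows that all the sizes, including those at both ends, are at least $\eps e^{-6\Lambda LK^k}$. So Lemma~\ref{tubes} applies with $m=K^{k+1}$ and $h=6\Lambda LK^k$. Altogether,
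\begin{align*}
\frac1N\EE\sum_{j<N}d_j\le{}&\frac{2\Lambda L}{r-1}+C_r+\frac{3\Lambda L}K\\
&+\frac{3\Lambda}J\Big(\log(160\Lambda L)+\frac{12\Lambda L+C_L}K\Big).
\end{align*}
Choose $r$ large, then $L$ large, then $\eps$ as in Lemma~\ref{subdivide}, and finally $K$ large. The right side is then at most $JL/10$.
\end{proof}

\begin{proof}[Proof of Main Theorem 2]
We first find a line along which $F$ expands. Fix $z$, and let $\tau_n$ be the first time $t$ with $\det DF^t(z)\ge e^n$. By \eqref{matrix}, $\|DF^{\tau_n}(z)\|\ge e^{n/2}$. So the unit vectors $\mathbf e$ with $|DF^{\tau_n}(z)\mathbf e|<e^{n/3}$ form a set of measure $O(e^{-n/6})$. By \eqref{reg}, the derivative of the iterate from time $\tau_n$ to any time up to $\tau_{n+1}$ is bounded, as is its inverse. The Borel--Cantelli lemma now shows that for almost every $\mathbf e$ there is $c_0>0$ with
\begin{equation}\label{expand}
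|DF^t(z)\mathbf e|\ge c_0(\det DF^t(z))^{1/3}\qquad(t\ge0).
\end{equation}
By Fubini's theorem there are a line $\sigma(u)=z_0+u\mathbf e$ and a set $X\subset\RR$ of positive measure such that $\sigma(X)\subset E$ and \eqref{expand} holds on $\sigma(X)$ with a single $c_0$.

Take the constants of Proposition~\ref{entropy}. By the density theorem there are $Y\subset X$ with $|Y|>0$ and $\ell_0>0$ such that every interval $I'$ of length at most $\ell_0$ that meets $Y$ satisfies
$$|I'\setminus X|<\frac\delta{4B^N}|I'|.$$
Choose an interval $U$ with $3|U|\le\min(\ell_0,\eps)$ and $|U\cap Y|\ge|U|/2$.

Suppose that $I\subset U$ meets $Y$ and that $F^t\circ\sigma$ is admissible on $I$. We claim that this curve, restricted to $3I$, is confined. If not, consider the first time at which its image has diameter greater than $R$. The norm bounds in \eqref{block} are valid up to that time, so this image has speed at most $1.15B^N/|I|$. Every point of $3I$ is within $3\delta|I|/(4B^N)$ of $X\cap3I$, and $E$ is forward invariant. So the image lies in the $\delta$-neighborhood of $E$, contrary to the choice of $R$.

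Now start from $U$ at time $0$ and subdivide in rounds. In each round, an interval that misses $Y$ is left alone. An interval that meets $Y$ is replaced by its intervals $I_N$, and their time is advanced by its $N$ blocks. Let $U_n(u)$ be the interval containing $u$ after $n$ rounds. By Proposition~\ref{entropy},
$$\frac1{|U|}\int_U\log\frac{|U|}{|U_n(u)|}\,du\le\frac{JLNn}{10}.$$

If $u\in U\cap Y$ and $t$ is the time attached to $U_n(u)$, then $\det DF^t(\sigma(u))\ge e^{JLNn}$ by \eqref{block}. Admissibility and \eqref{expand} give $|U_n(u)|\le2c_0^{-1}e^{-JLNn/3}$. So the mean above is at least $JLNn/6$ minus a constant independent of $n$. For large $n$ this is a contradiction.
\end{proof}

\section{Main Theorem 1 and the Corollary}\label{final}

Let $V$ be cyclic. Fix an index $k$ and numbers $\theta\in\RR$ and $\zeta>0$. In the coordinates of the vertex $e_k$, define a ray and a strip around it by
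$$\Gamma=\{p=-\theta,\ q>0\},\qquad H=\{|p+\theta|<\zeta,\ q>0\}.$$
Choose $\Omega'=\{0<\varphi<\varphi_1\}$ so that every point within distance $1$ of $\Omega'$ lies in $\Omega$, and put
$$E=\{y\in\Omega':\ V^ty\notin H\text{ for all }t\ge0\}.$$
Then $V(E)\subset E$.

The closure of $H$ in $\Delta$ meets $\partial\Delta$ in an arc of the side from $e_k$ to $e_{k+1}$. Suppose that $x\ne x^*$ is interior and $\omega(x)\ne\partial\Delta$. Then $\omega(x)$ misses one of these arcs with $\theta$ and $\zeta$ rational, so the orbit of $x$ eventually lies in the corresponding set $E$. Since preimages of null sets are null, \emph{it is enough to prove that $|E|=0$.}

For $y\in\Omega$, let $n_1(y)<n_2(y)$ be the first two times $t\ge1$ with $V^{t-1}y\in S_k$ and $V^ty\in S_{k+1}$.

\begin{lemma}\label{ray}
There is $\rho\in(0,1)$, depending also on $\zeta$, such that the following hold for $y\in\Omega$.
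\begin{enumerate}
\item Let $j\in\{1,2\}$. If $V^ty\notin\Gamma$ for $0\le t\le n_j(y)$, then $n_j$ is constant near $y$.
\item Suppose that $V^ty\in\Gamma$ for some $0\le t\le n_2(y)$. Suppose also that all visits to sectors before time $t$ are at non-degenerate vertices, except possibly for a last visit to $S_k$ that begins with $q\le M-1$. Then $\dist(y,E)\ge\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On the closure in $\Omega$ of $S_k\cap V^{-1}S_{k+1}$ we have $p\ge-\theta\ge p'$. So $p,p'$ are bounded there and $q,q'$ are large. Hence the boundary of this set in $\Omega$ lies in $\Gamma\cup V^{-1}\Gamma$, which proves (1).

(2) Suppose that $y'\in E$ and $|y-y'|<\rho$. The segment from $y$ to $y'$ lies in $\Omega$. Before time $t$ the orbit of $y$ makes at most six visits to sectors. As long as the image of the segment has length at most $1$, it lies in the corresponding $S_i^*$ by \eqref{M}. By Lemma~\ref{passage}(3) and induction on time, its length stays at most $C\rho$ throughout the non-degenerate visits.

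During a final degenerate visit, the same induction with Lemma~\ref{degenerate} shows that $p$ varies by at most $C\rho$ on the image. By Lemma~\ref{passage}(1), this keeps the image in $S_k^*$.

In either case $V^ty'$ lies in $\Omega\cap S_k^*$ and has $|p+\theta|\le C\rho$, so its coordinate $q$ is large. For small $\rho$ it lies in $H$, contrary to $y'\in E$.
\end{proof}

\subsection{No degenerate vertex}
Assume that all $a_i<1$ and that $|E|>0$. The function $w$ of Lemma~\ref{jac} is bounded below at entry points, and every orbit other than $x^*$ contains infinitely many of these. So $\sum w(V^ty)=\infty$ for all $y$, and Main Theorem 2 applies. It gives paths of arbitrarily large diameter in the $\rho$-neighborhood of $E$. By Lemma~\ref{ray}, both $n_1$ and $n_2$ are constant on each such path.

Let $y=(p,q)\in\Omega\cap S_i$, and let $m_1,m_2,\ldots$ be the numbers of steps its orbit spends in successive sectors. By Lemma~\ref{passage},
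$$m_1=\frac p{\beta_i}+O(1),\qquad m_2=\frac{q+\alpha_im_1}{\beta_{i+1}}+O(1),$$
and $m_j=\mu_jm_2+O(1)$ for $2\le j\le6$, where the constants $\mu_j>0$ depend on $y$ only through $i$. There is $l\in\{1,2,3\}$, determined by $i$, such that
$$n_1=m_1+\dots+m_l,\qquad n_2-n_1=m_{l+1}+m_{l+2}+m_{l+3}.$$
Thus, up to bounded errors, $n_2-n_1$ determines $m_2$, then $n_1$ determines $m_1$, and these determine $p$ and $q$.

Each of our paths is therefore covered by three sets of diameter at most $C$. Being connected, it has diameter at most $3C$. This contradiction shows that $|E|=0$.

\subsection{At least one degenerate vertex}
This case includes the Stein--Ulam map. Let $i$ be the largest of $k-1,k-2,k-3$ for which $e_i$ is degenerate, so that the vertices strictly between $e_i$ and $e_k$ are not degenerate. From now on $(p,q)$ are the coordinates at $e_i$. We first show that $E$ has a definite gap very close to every deep entry point of $S_i$.

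\begin{lemma}\label{square}
There are $R,\eta>0$ such that, if $y\in\Omega'$ is an entry point of $S_i$ of sufficiently large depth $P$, then the square $Q=y+[0,R/P]^2$ satisfies $|Q\setminus E|\ge\eta|Q|$.
\end{lemma}

\begin{proof}
The constants $c,C$ below do not depend on $R$, and $P$ is large in terms of $R$. Let $n-1$ be the length of the sojourn that starts at $y$. We use \eqref{M}, Lemma~\ref{passage}(1), Lemma~\ref{degenerate} and induction on $t$. They show that for $t\le n$ the set $V^tQ$ lies in $S_i^*$ and that $p_t$ varies on $Q$ by at most $CR/P$. By \eqref{drift}, $p_n(y)\le-\theta-\gamma$. Hence $V^nQ\subset S_{i+1}$, and $q^{(i+1)}\le M-1$ on this set.

By Lemma~\ref{degenerate}, $|V^nQ|\ge cR^2/P$. Since $p_n$ varies by at most $CR/P$, the function $q_n$ must vary by at least $cR$. So $p^{(i+1)}=q_n-p_n$ varies by at least $cR-1$.

The vertices between $e_i$ and $e_k$ are not degenerate, so Lemma~\ref{passage} gives
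$$n_1=\mu\,p^{(i+1)}+O(1)\quad\text{on }V^nQ,$$
for a constant $\mu>0$. Fix $R$ so large that $n_1$ cannot be constant on $V^nQ$. This set is connected, so Lemma~\ref{ray} provides $y^*\in Q$ with $\dist(V^ny^*,E)\ge\rho$.

The map $V^n$ is $CP$-Lipschitz on $Q$, and $E$ is forward invariant. So no point of $Q$ at distance less than $\rho/(CP)$ from $y^*$ belongs to $E$. These points fill a definite proportion of $Q$.
\end{proof}

The preimages of these squares may have unbounded eccentricity, so the density theorem cannot be applied to them directly. We use them instead to push a definite part of $E$ out of $E$ by a map close to the identity.

\begin{proof}[End of the proof of Main Theorem 1]
Suppose that $E$ contains a compact set $K$ with $|K|>0$. Constants may now depend on $K$, $R$ and $\eta$. Let $P$ be large. For $x\in K$, let $t(x)$ be the first time at which the orbit enters $S_i$ with depth at least $P$. Put $y=V^{t(x)}x$. By \eqref{growth}, we have $p(y)\le P^9$, and only $O(\log\log P)$ sojourns precede $y$. For $h\in[0,R]^2$ define
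$$\Psi_h(x)=V^{-t(x)}\big(y+h/p(y)\big).$$

We claim that
\begin{equation}\label{shadow}
|V^j\Psi_h(x)-V^jx|\le P^{-1/3}\qquad(0\le j\le t(x)).
\end{equation}
Consider a point of the segment from $y$ to $y+h/p(y)$ whose backward orbit stays within distance $1$ of that of $y$ for $t(x)$ steps. Lemmas~\ref{passage} and~\ref{degenerate} apply to this orbit during each sojourn of $x$. By \eqref{matrix}, the derivative over a whole sojourn has inverse of norm at most $C$, whether or not the vertex is degenerate. The derivative over an initial part of a sojourn has norm at most $C\sqrt{p(y)}$, because every earlier degenerate sojourn has depth at most $C\sqrt{p(y)}$. The part of the orbit before the first entry point has bounded length. Hence at the point considered,
$$\|DV^{-j}\|\le(\log P)^C\sqrt{p(y)}\qquad(0\le j\le t(x)).$$
The segment has length at most $2R/p(y)$. So \eqref{shadow} follows, for large $P$, by continuity along the segment.

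Next we bound the areas of images under $\Psi_h$ from below. The map $y\mapsto y+h/p(y)$ is injective on $\{p\ge P\}$, with Jacobian $1+O(P^{-2})$. Each sojourn of $x$ before time $t(x)$ has Jacobian at most $P^C$, so
$$\log\det DV^{t(x)}(x)=O(\log P\log\log P).$$
Since $\log\log\det DV$ is Lipschitz, \eqref{shadow} shows that $\log\det DV^{t(x)}$ changes by a factor $1+O(P^{-1/3})$ when it is evaluated at $\Psi_h(x)$ instead of $x$. The ratio of the two Jacobians therefore tends to $1$ as $P\to\infty$. Thus, on each set where $t(x)$ is constant, $\Psi_h$ is the restriction of a smooth injective map and has Jacobian at least $1/2$.

The images of these sets have bounded overlap. Indeed, by \eqref{drift}, $q$ increases by at least $\gamma$ at each step near an entry point of $S_i$. So if $z=\Psi_h(x)$, then \eqref{shadow} shows that the orbit of $z$ enters $S_i$ at one of the times $t(x)-1$, $t(x)$, $t(x)+1$, with depth in $[P/2,2P^9]$. By \eqref{growth}, an orbit has only boundedly many such entries. It follows that
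$$|\Psi_h(K')|\ge c|K'|\quad\text{for every measurable }K'\subset K,$$
with $c$ independent of $P$ and $h$.

By Lemma~\ref{square} and the forward invariance of $E$, for each $x\in K$ we have $\Psi_h(x)\notin E$ for a proportion at least $\eta$ of the vectors $h$. By Fubini's theorem there is an $h$ for which $K'=\{x\in K:\Psi_h(x)\notin E\}$ has area at least $\eta|K|$. The set $\Psi_h(K')$ then has area at least $c\eta|K|$, is disjoint from $K$, and lies within distance $P^{-1/3}$ of $K$. Since $K$ is compact, this is impossible for large $P$. Hence $|E|=0$.
\end{proof}

\begin{proof}[Proof of the Corollary]
If all $a_i<0$, reversing the order of the coordinates makes them all positive. In the cyclic case, the set of points with $\omega(x)=\partial\Delta$ has full measure and so is dense. It consists of the points whose orbits enter every neighborhood of every boundary point infinitely often, so it is also a $G_\delta$ set.

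In the remaining cases, draw an arrow from $i$ to $i+1$ if $a_i>0$, and from $i+1$ to $i$ if $a_i<0$. The resulting graph has no oriented cycle. So there are distinct indices $j$ and $l$ such that no arrow leaves $j$ and no arrow enters $l$. Then $g_j\ge1$ and $g_l\le1$ on $\Delta$. The coordinates $x_j$ and $x_l$ are monotone along every orbit, and hence every orbit converges.
\end{proof}

\end{document}
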